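\documentclass[12pt]{amsart}
\usepackage{amssymb, fullpage}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{rems}[equation]{Remarks}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SP}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\newcommand{\BB}{\mathcal B}
\newcommand{\eps}{\varepsilon}

\title{Reductive overgroups of arbitrary unipotent elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H\subseteq G$ be reductive linear algebraic groups, possibly non-connected, and let $u\in H$ be unipotent. We bound the reducibility of $H$ in terms of the conjugacy class of $u$ in $G$. For regular $u$ this gives the irreducibility theorem of Bate, Martin and R\"ohrle. For connected $H$ we prove that a rational $H$-module on which $u$ has $b$ Jordan blocks has at most $3b/2$ composition factors in odd characteristic, and at most $7b/4$ in characteristic $2$. Both constants are optimal.
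\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $G$ be a reductive group over an algebraically closed field of characteristic $p$. A single unipotent element can prevent a reductive subgroup $H$ of $G$ from lying in a parabolic subgroup. For connected $G$ and $H$, Testerman and Zalesski showed that $H$ lies in no proper parabolic subgroup if it contains a regular unipotent element of $G$ \cite[Thm.~1.2]{TZ}. Malle and Testerman treated non-connected $H$ in simple $G$ \cite[Thm.~1]{MT}. Bate, Martin and R\"ohrle then proved a version in which both groups may be non-connected \cite[Thm.~1.1]{BMR}.

Other work weakens ``regular'' to ``distinguished''. For simple $G$ and connected $H$, Korhonen proved irreducibility for distinguished elements of order $p$, except in type $C_2$ with $p=2$, and he gave counterexamples of larger order \cite{Ko}. Bate, B\"ohm, Martin and R\"ohrle allow any order when $p$ exceeds the rank \cite[Thm.~1.8]{BBMR}. No irreducibility theorem can go beyond distinguished elements, because the remaining ones lie in proper Levi subgroups. For a general unipotent element one should ask instead how reducible its reductive overgroups can be. We address this question with no restriction on the element or on the characteristic.

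Let $\BB_u$ be the variety of Borel subgroups of $G^0$ normalized by the unipotent element $u\in G$. It is a single point exactly when $u$ is regular \cite[Prop.~II.10.2]{Sp}. Let $\Delta$ be the set of simple roots of $G^0$, on which $G$ acts. A parabolic subgroup $P$ of $G^0$ has a \emph{type} $J\subseteq\Delta$, the set of simple roots of its Levi subgroups, and its \emph{corank} is $|\Delta\setminus J|$. For $\alpha\in\Delta\setminus J$, take the parabolic subgroup of type $J\cup\{\alpha\}$ containing $P$, and let $\pi_\alpha$ be its projection onto the adjoint simple quotient which has $\alpha$ as a simple root. If $H$ normalizes $P$, then $H^0\subseteq P$, and we call $\alpha$ \emph{active} if $\pi_\alpha(H^0)$ is not a torus.

\begin{thm}
\label{thm:main}
Let $H\subseteq G$ be reductive groups, possibly non-connected, and let $u\in H$ be any unipotent element. Let $P$ be a parabolic subgroup of $G^0$ of type $J$ which is normalized by $H$.
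\begin{itemize}
\item[(i)] The number of orbits of $u$ on the active roots is at most $\dim\BB_u$.
\item[(ii)] If $u\in H^0$, then $u$ lies in the unipotent radical of a parabolic subgroup of $G^0$ of the complementary type $\Delta\setminus J$. In particular, $P$ has corank at most $\dim\BB_u$.
\end{itemize}
\end{thm}

\begin{rems}
(i). All three parts of \cite[Thm.~1.1]{BMR} follow from the case $\dim\BB_u=0$ of Theorem~\ref{thm:main}(i); see Remark~\ref{rem:recover}.

(ii). Both parts are sharp in special linear groups for every corank, and inactive roots cannot be counted in part (i); see Section~\ref{sec:further}.
\end{rems}

For connected $H$ in a classical group much more is true: the corank is bounded by the number of Jordan blocks of $u$, however large these blocks are. In characteristic $0$ this is obvious, since a module is a direct sum of simple modules and each of them contains a block. In positive characteristic there can be more composition factors than blocks. Our second main result determines the largest possible ratio.

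\begin{thm}
\label{thm:length}
Let $p>0$, let $H$ be a connected reductive group and let $V$ be a rational $H$-module with $\ell$ composition factors. Suppose a unipotent element $u\in H$ has $b$ Jordan blocks on $V$, of which $b_p$ have size at least $p$.
\begin{itemize}
\item[(i)] If $p$ is odd, then $\ell\leq b+\frac12 b_p\leq\frac32 b$.
\item[(ii)] If $p=2$, then $\ell\leq\frac74 b$.
\item[(iii)] For each $p$, the bound $\frac32b$ or $\frac74b$ is attained for arbitrarily large $b$.
\item[(iv)] Fix $u\in\GL(V)$ with $u^p=1$. As $H$ runs over the connected reductive subgroups of $\GL(V)$ containing $u$, the maximum of $\ell$ is exactly $b+\lfloor b_p/2\rfloor$.
\end{itemize}
\end{thm}

The case $b=1$ is the theorem of Testerman and Zalesski for $\GL(V)$. Korhonen described the indecomposable $\SL_2$-modules with at most one block of size $p$ \cite{Ko}, but we know of no earlier general bound for $\ell$ in terms of $b$. Put $\kappa=3/2$ if $p$ is odd and $\kappa=7/4$ if $p=2$.

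\begin{cor}
\label{cor:classical}
Let $p>0$ and let $G$ be $\SL(V)$, $\SP(V)$ or $\SO(V)$. Suppose a connected reductive subgroup $H$ of $G$ contains a unipotent element with $b$ Jordan blocks on $V$, and lies in a parabolic subgroup of corank $c$. Then $c\leq\kappa b-1$ if $G=\SL(V)$, and $c\leq\kappa b/2$ otherwise. In each of the three families, equality occurs for arbitrarily large $b$.
\end{cor}

We prove Theorem~\ref{thm:main} in Section~\ref{sec:main}. Following \cite{BMR}, we use a cocharacter attached to a $u$-stable Borel subgroup of $H$; the new point is to determine its signs on the simple roots of $G^0$. Theorem~\ref{thm:length} takes more work. Section~\ref{sec:rankone} treats $\SL_2$ in odd characteristic, by an induction which removes one Frobenius twist at a time. The operation used there is a variant of Frobenius contraction \cite{GK}. In Section~\ref{sec:length} we use Premet's theorem on weights to reduce the general case to $\SL_2$, or to $\SL_2\times\SP_4$ when $p=2$.

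\section{Preliminaries}
\label{sec:prelims}

All groups are linear algebraic groups over an algebraically closed field $k$ of characteristic $p\geq0$, and all modules are rational and finite-dimensional. We write $\ell(V)$ for the composition length of a module $V$, $V^{[1]}$ for its Frobenius twist, and $L(\omega)$ for the simple module of highest weight $\omega$. Roots and weights are labelled as in Bourbaki.

\subsection{Borel subgroups and cocharacters}
Every automorphism of a linear algebraic group stabilizes a Borel subgroup \cite[Thm.~7.2]{St2}. A cocharacter $\lambda$ of a connected reductive group determines a parabolic subgroup $P_\lambda$, whose roots are those $\beta$ with $\langle\lambda,\beta\rangle\geq0$. The centralizer $L_\lambda$ of $\lambda$ is a Levi subgroup of $P_\lambda$. For cocharacters of $G$, the notation $P_\lambda$ always refers to the parabolic subgroup of $G^0$.

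\subsection{Jordan blocks}
Given a nilpotent operator $N$ on $V$, let $b_r(V)$ be the number of its Jordan blocks of size at least $r$, and put $b(V)=b_1(V)$. For a unipotent element $u$ we take $N=u-1$. We have $b_r(V)=\dim(\ker N\cap\im N^{r-1})$, so $b_r$ does not increase on passing to an $N$-stable subspace. By duality, the same is true for quotients.

\begin{lem}
\label{lem:level}
Let $H$ be connected reductive, let $\lambda$ be a cocharacter of $H$, and let $u\in P_\lambda$ be unipotent, with image $\bar u$ in $L_\lambda$. Let $V$ be an $H$-module and $V_0$ its zero weight space for $\lambda$. Then $b_r(V_0)\leq b_r(V)$ for all $r$, where $\bar u$ acts on $V_0$ and $u$ acts on $V$. In particular, $\dim V^T\leq b(V)$ for every unipotent $u\in H$ and every maximal torus $T$ of $H$.
\end{lem}

\begin{proof}
The $\lambda$-weights define $P_\lambda$-submodules $V_{>0}\subseteq V_{\geq0}$, and $u$ acts on $V_{\geq0}/V_{>0}\cong V_0$ as $\bar u$. For the last claim, take $P_\lambda$ to be a Borel subgroup containing $u$, so that $\bar u=1$.
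\end{proof}

\subsection{Weights of simple modules}
Let $H$ be simple and simply connected, and let $p>0$. Call $p$ \emph{special} if $p=2$ and there are two root lengths, or if $p=3$ and $H$ has type $G_2$. We need the following two results.

\begin{thm}[Premet \cite{Pr}]
\label{thm:premet}
If $p$ is not special and $\omega$ is restricted, then $L(\omega)$ has the same set of weights as the Weyl module of highest weight $\omega$. In particular, this set contains the Weyl group orbit of the zero or minuscule weight congruent to $\omega$ modulo the root lattice.
\end{thm}

\begin{thm}[Steinberg {\cite[Thm.~11.1]{St1}}]
\label{thm:steinberg}
Let $(H,p)$ be $(C_n,2)$, $(F_4,2)$ or $(G_2,3)$. Write a restricted weight as $\omega=\omega_s+\omega_l$, where $\omega_s$ and $\omega_l$ involve only the fundamental weights of the short and of the long simple roots, respectively. Then $L(\omega)\cong L(\omega_s)\otimes L(\omega_l)$.
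\end{thm}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

Let $K=[H^0,H^0]\subseteq P$. A root $\alpha\in\Delta\setminus J$ is active if and only if $\pi_\alpha(K)\neq1$. Choose a Borel subgroup $B_K$ of $K$ normalized by $u$ and a maximal torus of $B_K$, and let $\lambda$ be the sum of the positive coroots of $K$. Then $R_u(B_K)\subseteq R_u(P_\lambda)$. Since the maximal tori of $B_K$ are conjugate under $R_u(B_K)$, so are the cocharacters $\lambda$ and $u\cdot\lambda$. Hence $u$ normalizes $P_\lambda$.

\begin{lem}
\label{lem:signs}
Let $T$ be a maximal torus of $P$ containing the image of $\lambda$, and let $B$ be a Borel subgroup with $T\subseteq B\subseteq P$. Identify $\Delta$ with the base defined by $B$ and $T$, and suppose $\langle\lambda,\gamma\rangle\geq0$ for all $\gamma\in J$.
\begin{itemize}
\item[(i)] For $\alpha\in\Delta\setminus J$ we have $\langle\lambda,\alpha\rangle\leq0$, with strict inequality exactly when $\alpha$ is active.
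\item[(ii)] If $K$ projects non-trivially to a simple factor of $G^0$ which is not contained in $P$, then there is an active root.
\end{itemize}
\end{lem}

\begin{proof}
Let $L$ be the Levi subgroup of $P$ containing $T$. The projection $P\to L$ fixes $\lambda$ and maps the perfect group $K$ into $[L,L]$. So $\lambda=\sum_{\gamma\in J}a_\gamma\gamma^\vee$ with $a_\gamma$ rational. The inverse of an irreducible Cartan matrix has positive entries, and $\lambda$ is dominant for $L$. Hence on each connected component of $J$ the $a_\gamma$ are either all zero or all positive; in the second case call the component positive. It follows that $\langle\lambda,\alpha\rangle\leq0$, with strict inequality exactly when $\alpha$ is adjacent to a positive component. This happens exactly when $\pi_\alpha\circ\lambda$ is non-trivial.

Now $\lambda$ acts with weight $2$ on each simple root group of $K$. So a homomorphism is non-trivial on $K$ if and only if its composite with $\lambda$ is non-trivial, and (i) follows. In (ii), the diagram of the given factor contains a positive component of $J$, but is not contained in $J$. As this diagram is connected, the component is adjacent to a root outside $J$.
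\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with (ii). Here $u\in K$, so $u\in R_u(B_K)\subseteq P\cap R_u(P_\lambda)$. Choose $T$ and $B$ as in Lemma~\ref{lem:signs}. The group $P\cap R_u(P_\lambda)$ is generated by the root groups for the roots $\beta$ of $P$ with $\langle\lambda,\beta\rangle>0$. Such a root $\beta$ is positive, and by Lemma~\ref{lem:signs}(i) it is not a sum of roots from $\Delta\setminus J$. So $u\in R_u(Q)$, where $Q\supseteq B$ is the parabolic subgroup of type $\Delta\setminus J$. Thus $u$ lies in every Borel subgroup of $Q$, and $\dim\BB_u\geq\dim Q/B\geq|\Delta\setminus J|$.

For (i), choose a $u$-stable Borel subgroup $B_1$ of $P\cap P_\lambda$ and a maximal torus $T$ of $B_1$. The group $B=B_1R_u(P)$ is a $u$-stable Borel subgroup of $G^0$. Conjugating $K$ and $\lambda$ by an element of $P\cap P_\lambda$ changes neither $P_\lambda$ nor the set $I$ of active roots, so we may assume that $\lambda$ is a cocharacter of $T$. (We shall not use again that $u$ normalizes $K$.) Since $B_1\subseteq P_\lambda$, Lemma~\ref{lem:signs} applies, and $\langle\lambda,\alpha\rangle<0$ for all $\alpha\in I$.

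Let $Q\supseteq B$ be the parabolic subgroup of type $I$; it is $u$-stable. The images of $B$ and of $P_\lambda\cap Q$ in $Q/R_u(Q)$ are opposite Borel subgroups $\bar B$ and $\bar B^-$. Both are $u$-stable, so $u$ stabilizes their common maximal torus and permutes the root groups of $U=R_u(\bar B^-)$. Let $\bar U$ be the quotient of $U$ by the product of its root groups for non-simple roots. This is a vector group with basis indexed by $I$, on which $u$ acts by a unipotent monomial matrix. So $(1-u)\bar U$ has codimension $r$ in $\bar U$, where $r$ is the number of orbits of $u$ on $I$.

The morphism $U\to U$, $g\mapsto g\,u(g)^{-1}$, has image in the preimage of $(1-u)\bar U$, and its fibres are the cosets of the fixed point group $U^u$. Hence $\dim U^u\geq r$. The conjugates of $\bar B$ by the elements of $U^u$ are distinct and $u$-stable, and their preimages in $Q$ belong to $\BB_u$. So $\dim\BB_u\geq r$.
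\end{proof}

\begin{rem}
\label{rem:recover}
Let $u$ be regular. Then no parabolic subgroup normalized by $H$ has an active root. By Lemma~\ref{lem:signs}(ii), such a subgroup contains every simple factor of $G^0$ onto which the projection of $H^0$ is not a torus. This gives parts (ii) and (iii) of \cite[Thm.~1.1]{BMR}. It also shows that $K$ lies in every Levi subgroup of such a parabolic subgroup. If $H^0$ were not $G$-completely reducible, the optimal parabolic subgroup for $K$ would contradict this \cite[Lem.~2.4, Thm.~2.6]{BMR}. So part (i) follows as well.
\end{rem}

\section{The rank one case}
\label{sec:rankone}

Throughout this section $p$ is odd, $X=\SL_2$ and $u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Our aim is the following.

\begin{prop}
\label{prop:sl2}
Every $X$-module $V$ satisfies $2\ell(V)\leq2b(V)+b_p(V)$.
\end{prop}

We shall construct a module $Z$ with the same length as $V$ and with smaller weights. It can have more Jordan blocks than $V$. The next lemma shows that each block lost is paid for by two new blocks of size $p$.

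\begin{lem}
\label{lem:linalg}
Write $p=i+j$ with $1\leq i<j$. Let $D$ be an operator on a finite-dimensional space $Z=A\oplus A'$ which preserves both summands and satisfies $D^p=0$. Let $x\colon A\to A'$ and $y\colon A'\to A$ commute with $D$, and suppose that the operator $d=x+y$ satisfies $d^2=0$ and $d(\ker D)\subseteq DZ$. Define operators on $A\oplus A'$ by
\[
M=\begin{pmatrix}D^i&-y\\-x&D^j\end{pmatrix},\qquad
M'=\begin{pmatrix}D^j&y\\x&D^i\end{pmatrix}.
\]
Then, counting Jordan blocks with respect to $D$, we have
\[
2\dim\ker M+\rk M'\geq2b(Z)+b_p(Z).
\]
\end{lem}

\begin{proof}
Suppose first that $i\geq2$. The space $Z_2=\ker D^2$ has dimension $b(Z)+b_2(Z)$, and on it we have $M=-d$ and $M'=d$. With $I=dZ_2$, this gives
\[
2\dim\ker M+\rk M'\geq2b(Z)+2b_2(Z)-\dim I.
\]
The subspace $\ker D+(Z_2\cap DZ)$ has codimension $b_2(Z)-b_3(Z)$ in $Z_2$, and $d$ maps it into $DZ$. So $I\cap DZ$ has codimension at most $b_2(Z)-b_3(Z)$ in $I$. Next, let $\Sigma=DZ_2=\ker D\cap DZ$. Then $D$ maps $I\cap DZ$ into $d\Sigma$, with kernel $I\cap\Sigma\subseteq\ker d\cap\Sigma$. Hence $\dim(I\cap DZ)\leq\dim\Sigma=b_2(Z)$. Therefore $\dim I\leq2b_2(Z)-b_3(Z)$, which suffices because $b_3(Z)\geq b_p(Z)$.

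Now suppose $i=1$. Put $R=D^{p-1}A$, a space of dimension $b_p(A)$, and set
\begin{align*}
\eta&=\rk(y\colon A'\to A/R),&\phi&=\dim xD^{p-1}A,\\
\eta^*&=\dim x(A\cap\ker D^{p-1}),&\phi^*&=\dim yD^{p-1}A'.
\end{align*}
The space $S=\{v\in A\mid Dv\in R\}=(A\cap\ker D)+D^{p-2}A$ has dimension $b(A)+b_p(A)$. Since $p\geq3$, we have $xS\subseteq DA'$. Let $\Sigma'=\ker D\cap DA'$, which contains $D^{p-1}A'$. Then
\[
M(S\oplus A')\subseteq(R+yA')\oplus(\Sigma'+xS).
\]
The first summand has dimension $b_p(A)+\eta$. The second has dimension $b_2(A')+\phi$, because $D$ maps it onto $xR$ with kernel $\Sigma'$. Also $\dim A'\geq b(A')+b_2(A')+b_p(A')$. It follows that
\begin{equation}
\label{eq:ker}
\dim\ker M\geq b(Z)+b_p(A')-\eta-\phi.
\end{equation}
The condition $d(\ker D)\subseteq DZ$ says that $d$ induces the zero map $\ker D\to Z/DZ$, so all the hypotheses pass to the dual spaces. Applying \eqref{eq:ker} to the transpose of $M$ gives
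\begin{equation}
\label{eq:coker}
\dim\ker M\geq b(Z)+b_p(A')-\eta^*-\phi^*.
\end{equation}
The image of $M'$ projects onto $R+yA'\subseteq A$, and it meets $A'$ in a space containing $x(A\cap\ker D^{p-1})$. So
\begin{equation}
\label{eq:rank}
\rk M'\geq b_p(A)+\eta+\eta^*.
\end{equation}
Finally, $xD^{p-1}A$ is a subspace of $D^{p-1}A'$ killed by $y$, so $\phi+\phi^*\leq b_p(A')$. The result follows by adding \eqref{eq:ker}, \eqref{eq:coker} and \eqref{eq:rank}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sl2}]
We use induction on the largest weight of $V$. If this is zero, then $X$ acts trivially and $\ell(V)=b(V)$. Let $E,F,h$ be the standard basis of the Lie algebra of $X$, let $E^{(n)}$ be the divided powers of $E$, and let $X_1$ be the first Frobenius kernel. By Lucas' theorem, $u$ acts on any module as
\[
\sum_{n\geq0}E^{(n)}=(1+f(E))\,u',\qquad\text{where}\quad
f(t)=\sum_{n=1}^{p-1}\frac{t^n}{n!},\quad u'=\sum_{n\geq0}E^{(pn)}.
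\]
The operator $u'$ commutes with $E$ and $h$, and $E^p=(u'-1)^p=0$.

\medskip
\noindent\emph{Step 1: the action of $E$.}
The Casimir operator $C=(h+1)^2+4FE$ commutes with $X$. For $0\leq a<p$, it acts on $L(a)\otimes Y^{[1]}$ as $(a+1)^2$. Both sides of our inequality are additive on direct sums, so we may assume that $C$ has a single eigenvalue $i^2$, with $0\leq i<p/2$. If $i=0$, then every composition factor has the form $L(p-1)\otimes Y^{[1]}$ and is free over $k\langle u\rangle$. Then $V$ is the direct sum of these factors as a $k\langle u\rangle$-module, and $\ell(V)\leq b(V)$.

So let $i\geq1$ and $j=p-i$. Every $X_1$-composition factor of $V$ is $L(i-1)$ or $L(j-1)$. The weights of these two modules,
\[
1-i,\ 3-i,\ \ldots,\ i-1\qquad\text{and}\qquad 1-j,\ 3-j,\ \ldots,\ j-1,
\]
together represent each residue modulo $p$ once. Let $V[c]$ be the $c$-eigenspace of $h$, and put $A=V[1-i]$, $A'=V[1-j]$ and $Z=A\oplus A'$. The dimension of $V[c]$ is constant along each of the two strings. The only eigenvalue of $FE$ on $V[c]$ is $(i^2-(c+1)^2)/4$, so $E\colon V[c]\to V[c+2]$ is bijective unless $c$ is $i-1$ or $j-1$. Thus
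\begin{equation}
\label{eq:decomp}
V=\bigoplus_{0\leq r<i}E^rA\ \oplus\bigoplus_{0\leq r<j}E^rA',
\end{equation}
and each power of $E$ occurring here is injective on the relevant space. Define $x=E^i\colon A\to A'$ and $y=E^j\colon A'\to A$. Then $xy=0$ and $yx=0$.

\medskip
\noindent\emph{Step 2: the module structure on $Z$.}
Let $Q$ be the indecomposable tilting module of highest weight $2p-1-i$. Its restriction to $X_1$ is the projective cover of $L(i-1)$; see \cite[Ch.~II.11, II.E]{Ja}. So $\Hom_{X_1}(Q,-)$ is an exact functor to $X/X_1$-modules. It sends $L(i-1)\otimes Y^{[1]}$ to $Y^{[1]}$ and kills $L(j-1)\otimes Y^{[1]}$.

Choose $w\in Q$ of weight $1-i$ with non-zero image in $L(i-1)$. It generates $Q$ over $X_1$. So $\psi\mapsto\psi(w)$ is an injection $\Hom_{X_1}(Q,V)\to A$, and it is bijective by dimension. We have $u'w=w$, since $1-i+2p$ exceeds the highest weight of $Q$. As $f(E)$ commutes with $\psi$, we obtain
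\[
(u\cdot\psi)(w)=u'\psi(u'^{-1}w)=u'\psi(w).
\]
The same argument applies to $A'$, with $j$ in place of $i$. Now remove the Frobenius twist, noting that $u$ is fixed by the Frobenius map. We find that $Z$ is an $X$-module on which $u$ acts as $u'$. It has the same length as $V$ and a smaller largest weight. By induction,
\begin{equation}
\label{eq:ind}
2\ell(V)\leq2b(Z)+b_p(Z),
\end{equation}
where the blocks are those of $u'-1$.

\medskip
\noindent\emph{Step 3: a commutator relation.}
Summing the identity $[E^{(n)},F]=E^{(n-1)}(h+n-1)$ over the positive multiples $n$ of $p$ gives
\[
u'F-Fu'=E^{(p-1)}u'(h-1).
\]
Let $v\in A$ with $u'v=v$. As $E^{(p-1)}=-E^{p-1}$, we get $(u'-1)Fv=iE^{p-1}v=iE^{j-1}xv$. But $Fv$ lies in $V[j-1]=E^{j-1}A'$, and $E^{j-1}$ is injective on $A'$. Hence $xv\in(u'-1)A'$. Likewise $yv'\in(u'-1)A$ whenever $v'\in A'$ is fixed by $u'$.

\medskip
\noindent\emph{Step 4: the Jordan blocks of $u$.}
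Let $g$ be the power series inverse to $f$ under composition, and put $D=g(u'^{-1}-1)$. Then $D$ is $u'-1$ times an invertible power series in $u'-1$. So the powers of $D$ and of $u'-1$ have the same kernels and images, and the hypotheses of Lemma~\ref{lem:linalg} hold by Steps 1 and 3. Moreover,
\[
u-1=u'\bigl(f(E)-f(D)\bigr)
\]
is the product of $N=E-D$ and an invertible operator commuting with $N$. We may therefore compute $b(V)$ and $b_p(V)$ using $N$.

Define $\theta\colon V\to Z$ by $\theta(E^rv)=D^rv$ on the summands in \eqref{eq:decomp}. This is a projection onto $Z$, and $\ker\theta\subseteq NV$. For $v\in A$ we have $\theta(NE^rv)=0$ if $r<i-1$, and $\theta(NE^{i-1}v)=xv-D^iv$. The corresponding formulas hold on $A'$. Hence $V=Z+NV$ and $V/NV\cong Z/MZ$, so that $b(V)=\dim\ker M$.

Next, define $\iota\colon Z\to V$ to be $\sum_{r<i}E^rD^{i-1-r}$ on $A$ and $\sum_{r<j}E^rD^{j-1-r}$ on $A'$. It is injective by \eqref{eq:decomp}. Since $N^{p-1}=\sum_{r<p}E^rD^{p-1-r}$, we have $N^{p-1}z=\iota(M'z)$ for all $z\in Z$. Also $N^p=0$, so $N^{p-1}V=N^{p-1}Z$. Hence $b_p(V)=\rk N^{p-1}=\rk M'$. Lemma~\ref{lem:linalg} and \eqref{eq:ind} now finish the proof.
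\end{proof}

\section{Proof of Theorem~\ref{thm:length}}
\label{sec:length}

In this section $p>0$. We first find a small Levi subgroup which detects every simple module.

\begin{lem}
\label{lem:cochar}
Let $H$ be simple and simply connected. If $p=2$, assume that $H$ is not of type $C_2$ or $B_n$ $(n\geq2)$. Then $H$ has a dominant cocharacter $\lambda$ such that:
\begin{itemize}
\item[(i)] the simple roots killed by $\lambda$ are pairwise orthogonal;
\item[(ii)] every simple $H$-module has a weight killed by $\lambda$.
\end{itemize}
\end{lem}

\begin{proof}
For the classical types, take a positive multiple of the following vector.
\[
\begin{array}{ll}
A_{2n}:&(n,\ldots,1,0,-1,\ldots,-n)\\
A_{2n-1}:&(n-1,\ldots,1,0,0,-1,\ldots,1-n)\\
C_2:&(1,0)\\
B_n,C_n,D_n,\ n\geq3\text{ odd}:&(\ldots,3,3,2,2,1,1,0)\\
B_n,C_n,D_n,\ n\geq4\text{ even}:&(\ldots,5,5,4,4,3,2,1,0)
\end{array}
\]
For $F_4$, $E_6$ and $E_8$, take the sum of the positive coroots. For $G_2$, let $\lambda$ kill only the short simple root $\alpha_1$. For $E_7$, let $\lambda$ kill only the simple roots $\alpha_2,\alpha_5,\alpha_7$. Then (i) holds.

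Each minuscule orbit contains a weight killed by $\lambda$. In type $A$ this follows from the symmetry of $\lambda$. In types $B$, $C$ and $D$, the cocharacter kills $\eps_n$, and for $n\geq3$ it kills a sum $\pm\eps_1\pm\cdots\pm\eps_n$ with either sign on $\eps_n$. In type $E_6$, it lies in the subgroup $F_4$, for which the $27$-dimensional modules have a zero weight. In type $E_7$, it kills the weight $(\alpha_2+\alpha_5+\alpha_7)/2$, which lies in the minuscule orbit.

By Steinberg's tensor product theorem, it is enough to prove (ii) for $L(\omega)$ with $\omega$ restricted. If $p$ is not special, Theorem~\ref{thm:premet} does this.

In the three cases of Theorem~\ref{thm:steinberg}, we may assume that $\omega=\omega_s$ or $\omega=\omega_l$. The short root groups generate a subgroup of type $D_n$, $D_4$ or $A_2$, respectively. The simple roots of this subgroup are the images of the short simple roots of $H$ under the group generated by the long simple reflections. These reflections fix $\omega_s$, so $\omega_s$ is restricted for the subgroup. Apply Theorem~\ref{thm:premet} to the composition factor of highest weight $\omega_s$ in the restriction of $L(\omega_s)$. It shows that $L(\omega_s)$ has the weight $0$ or $\eps_n$ in type $C_n$, and the weight $0$ in types $F_4$ and $G_2$. In the last two types $\omega_l$ lies in the lattice spanned by the long roots, so the same argument with the long root subgroup shows that $L(\omega_l)$ has the weight $0$. In type $C_n$, the only non-zero $\omega_l$ is $\eps_1+\cdots+\eps_n$, and $\lambda$ kills one of its conjugates.

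There remains $G_2$ with $p=2$. Here $L(\omega_1)$ has the weight $\alpha_1$, and $L(\omega_2)$ has the weight $0$ by the argument with the long root subgroup. The Steinberg module $L(\omega_1+\omega_2)$ is a Weyl module, so it also has the weight $0$.
\end{proof}

The group $\SP_4$ in characteristic $2$ needs separate treatment. The count of weight orbits in the next proof is of the kind used to bound first cohomology in \cite{Bet}.

\begin{lem}
\label{lem:sp4}
Let $p=2$, let $W$ be an $\SP_4$-module and let $z\in\SP_4$ satisfy $z^2=1$. Then $\dim W^z\geq\ell(W)$.
\end{lem}

\begin{proof}
Let $T$ be a maximal torus and put $n=\dim W-\dim W^T$. Suppose a vector of $W^T$ is killed by the divided powers $E_\alpha^{(2^r)}$ for both simple roots $\alpha$ and all $r\geq0$. Then it is fixed by a Borel subgroup of each of the two simple root $\SL_2$ subgroups, hence by these subgroups, and hence by $\SP_4$. The weights $2^r\alpha$ lie in distinct Weyl group orbits, each of size $4$. So the invariants of $\SP_4$ have codimension at most $n/4$ in $W^T$.

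The same holds for $W^*$. The pairing between the invariants of $W$ and those of $W^*$ therefore has rank at least $\dim W^T-n/2$. So $W$ is the direct sum of a trivial module and a module of dimension at most $3n/2$. As $(z-1)^2=0$, the rank of $z-1$ is at most $3n/4$. Hence
\[
\dim W^z\geq\dim W^T+\tfrac14(\dim W-\dim W^T).
\]
The right-hand side is additive in exact sequences. It is at least $1$ on each simple module, since the non-trivial ones have dimension at least $4$.
\end{proof}

\begin{prop}
\label{prop:two}
Let $p=2$, let $V$ be a module for $\SL_2\times\SP_4$ and let $u$ be a unipotent element of this group. Then $\ell(V)\leq\frac74b(V)$.
\end{prop}

\begin{proof}
We have $u^2=(1,z)$ with $z^2=1$, and $\dim V^z\leq2b(V)$. Among the composition factors of $V$, let $t$ be the number of trivial ones, $s$ the number which are non-trivial for $\SL_2$, and $s'$ the number of all others. Decompose $V=\bigoplus_\mu V_\mu$ into weight spaces for a maximal torus of $\SL_2$. Each $V_\mu$ is an $\SP_4$-module. We have
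\[
\dim V_0^z\geq\tfrac12\dim V_0\geq\tfrac12t+2s'.
\]
A non-trivial simple $\SL_2$-module has at least two non-zero weights, so Lemma~\ref{lem:sp4} gives
\[
\sum_{\mu\neq0}\dim V_\mu^z\geq\sum_{\mu\neq0}\ell(V_\mu)\geq2s.
\]
Thus $b(V)\geq t/4+s+s'=\ell(V)-3t/4$. Finally, $t\leq b(V)$ by Lemma~\ref{lem:level}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
Restricting to a subgroup, or pulling back along a homomorphism, cannot decrease the length of a module. So we may replace $H$ by the simply connected cover of $[H,H]$, and $u$ by a unipotent preimage. If $p=2$, the special isogeny allows us to replace each factor of type $B_n$ by one of type $C_n$. Fix a Borel subgroup containing $u$ and a maximal torus in it.

On each simple factor choose a cocharacter as in Lemma~\ref{lem:cochar}, except that we take the zero cocharacter on factors $\SP_4$ when $p=2$. Let $\lambda$ be the sum of these cocharacters. Then $u\in P_\lambda$. The group $L=[L_\lambda,L_\lambda]$ is a direct product of copies of $\SL_2$ and, if $p=2$, of $\SP_4$. It contains the image $\bar u$ of $u$ in $L_\lambda$.

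The functor which takes $V$ to its zero weight space $V_0$ for $\lambda$ is exact. By Lemma~\ref{lem:cochar}(ii), it kills no simple $H$-module. So the $L$-module $V_0$ has length at least $\ell$.

Suppose $p$ is odd. There is a homomorphism $\SL_2\to L$ sending $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ to $\bar u$, each component of which is trivial or an inner automorphism. By Proposition~\ref{prop:sl2} and Lemma~\ref{lem:level},
\[
2\ell\leq2b(V_0)+b_p(V_0)\leq2b+b_p.
\]
This proves (i).

Suppose $p=2$. The regular unipotent class is dense in the unipotent variety of $H$, so $b=\dim V^u$ is smallest when $u$ is regular. We may thus assume that $u$ is regular, and then $\bar u$ is regular in each factor of $L$. So $\bar u$ is the image of a unipotent element under a homomorphism $\SL_2\times\SP_4\to L$. Now (ii) follows from Proposition~\ref{prop:two} and Lemma~\ref{lem:level}.

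For (iii), consider the $\SL_2$-module $W=L(p-1)\otimes L(1)$. Its composition factors are $L(p-2)$, $L(p)$ and $L(p-2)$, and a non-trivial unipotent element has two blocks on it, both of size $p$. For odd $p$, direct sums of copies of $W$ therefore have $\ell=3b/2$.

For $p=2$, let $Y$ be the natural module for $\SP_4$. A regular unipotent element $u$ has order $4$ and one block on $Y$. So $Y\otimes Y$ is free over $k\langle u\rangle$, and $b(Y\otimes Y)=4$. The weights of $Y\otimes Y$ are the $\pm2\eps_i$ once each, the $\pm\eps_1\pm\eps_2$ twice each, and $0$ four times. As $L(\omega_2)$ has dimension $4$, the composition factors are $Y^{[1]}$ once, $L(\omega_2)$ twice and the trivial module four times. Thus $\ell(Y\otimes Y)=7$, and direct sums of copies of this module have $\ell=7b/4$.

For odd $p$, the upper bound in (iv) follows from (i). For $p=2$, we may take $H$ semisimple. If $t$ composition factors are trivial, then $2\ell\leq\dim V+t$. Here $\dim V=b+b_2$ because $u^2=1$, and $t\leq b$ by Lemma~\ref{lem:level}. So $2\ell\leq2b+b_2$. To attain the bound for any $p$, let $\SL_2$ act on the direct sum of $\lfloor b_p/2\rfloor$ copies of $W$ and of one module $L(r-1)$ for each remaining block of $u$, where $r\leq p$ is the size of that block.
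\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classical}]
In $\SL(V)$, a parabolic subgroup of corank $c$ stabilizes a flag with $c+1$ non-zero quotients, so $c+1\leq\ell(V)$. In $\SP(V)$ or $\SO(V)$, it stabilizes a chain of $c$ non-zero totally singular subspaces. These subspaces and their orthogonal spaces show that $2c\leq\ell(V)$. Now apply Theorem~\ref{thm:length}.

Let $V'$ be a module attaining the bound in Theorem~\ref{thm:length}(iii). It gives equality for $\SL(V')$. The module $V'\oplus V'^*$, with its natural alternating or quadratic form, gives equality in the other two cases: the stabilizer of a composition series of $V'$ has corank $\ell(V')$.
\end{proof}

\section{Further discussion}
\label{sec:further}

We close with some examples on the limits of the two theorems. Recall that if $u\in\SL_n$ has Jordan blocks of sizes $n_1\geq n_2\geq\cdots$, then $\dim\BB_u=\sum_r(r-1)n_r$.

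\begin{ex}
\label{ex:tensor}
Let $p>0$, let $n\geq2$ be prime to $p$, and let $v$ be a regular unipotent element of $\SL_n$. Let $H=\SL_2\times\langle v\rangle$ act on $V=k^2\otimes k^n$, and take $G=\SL(V)$. The element $u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\otimes v$ has blocks of sizes $n+1$ and $n-1$, so $\dim\BB_u=n-1$. A composition series of $V$ has $n$ factors of dimension $2$. Its stabilizer has corank $n-1$, and all $n-1$ roots are active. So equality holds in Theorem~\ref{thm:main}(i). Since $b=2$ and $\ell=n$, this also shows that Theorem~\ref{thm:length} has no analogue for non-connected $H$.

If instead $H$ acts on $k^2\oplus k^n$, then $u$ has blocks of sizes $n$ and $2$, so $\dim\BB_u=2$. But $H$ lies in a parabolic subgroup of corank $n$. So inactive roots must be omitted in Theorem~\ref{thm:main}(i).
\end{ex}

\begin{ex}
Let $G=\SL_n$ and $0\leq c\leq n-2$. Let $H=\SL_{n-c}$ be the derived group of the standard Levi subgroup of type $J=\{\alpha_1,\ldots,\alpha_{n-c-1}\}$. A regular unipotent element of $H$ has Jordan type $(n-c,1^c)$. This is the Richardson class of the parabolic subgroups of type $\Delta\setminus J$. So no smaller closed set of conjugacy classes can be used in Theorem~\ref{thm:main}(ii) for this $J$.
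\end{ex}

\begin{rem}
Let $p$ be odd and let $u\in\GL(V)$ be unipotent, with $m$ blocks of size exactly $p$. Let $\ell_{\max}$ be the largest length of $V$ as a module for a connected reductive overgroup of $u$. Use one copy of $W=L(p-1)\otimes L(1)$ for each pair of blocks of size $p$, and a special linear group for each remaining block. Together with Theorem~\ref{thm:length}(i), this gives
\[
b+\lfloor m/2\rfloor\leq\ell_{\max}\leq b+\lfloor b_p/2\rfloor.
\]
The two bounds agree if $u^p=1$, and also if at most one block has size at least $p$. We have not determined $\ell_{\max}$ for every class of order greater than $p$.
\end{rem}

\end{document}
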